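\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Exact Storage--Latency Tradeoff of Three-User\\ Cache-Aided Interference Networks with Uncoded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cache-aided interference network, the Edge Nodes (ENs) and the users store parts of a content library before the demands are known. The minimum high-SNR delivery latency, or Normalized Delivery Time (NDT), has remained open even for the three-user network with which the study of this model began. This paper determines it under uncoded placement, for three users, any number of ENs and all cache sizes at both ends. No restriction is placed on delivery. The optimal scheme transmits contents of different multiplicities together, so that their interference occupies a common signal space. The interference penalty of a placement is then the maximum of the penalties associated with the different cluster sizes. For three ENs, the tradeoff has two new corner points, at which the best known NDTs of $4/3$ and $14/15$ are lowered to the optimal values $11/9$ and $13/15$. For any number of users, the same scheme yields the exact NDT on a two-dimensional region of cache sizes in which interference cannot be fully removed. The three-user result is also extended to ENs that receive uncoded contents over fronthaul links.
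\end{abstract}

\section{Introduction}
Caching changes the way in which a wireless network can handle interference. A packet stored at several ENs can be beamformed away from some users, and a packet stored at a user can be subtracted by that user. Whatever interference is left must be aligned. Maddah-Ali and Niesen \cite{MN} posed the resulting design problem and studied it for three ENs and three users. Their scheme is known to be optimal when each EN stores one third of the library, or at least two thirds of it \cite{STS}. Between these values the optimum has remained unknown, also under uncoded placement. Less is known when the users have caches too.

The analysis of Zhang and Simeone \cite{ZS} describes a policy by the \emph{multiplicity} of the contents, that is, by the number of ENs that hold them. In \cite{ZS}, the multiplicity sets the size of the clusters that perform Zero-Forcing (ZF), and a converse follows by averaging the multiplicities over the demands. Delivery is restricted there to one-shot linear precoding, and the users have no caches. We use a similar description for unrestricted delivery with caches at both ends. The whole distribution of the multiplicities then matters, because clusters of different sizes can share the signal space that they lose to interference.

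\textbf{Related Work:}
With caches at both ends, one-shot linear delivery was studied in \cite{NMA}, and combinations of ZF and alignment in \cite{RTG}. Reference \cite{HND} aligns coded multicast messages sent by single ENs, and is optimal within a constant factor. The closest work is that of Xu, Tao and Liu \cite{XLT,XTL}. They classify subfiles by the numbers of ENs and users that store them, deliver the classes by time division, and optimize the class sizes. Their scheme is within a factor of two of the optimum when there are at least as many ENs as users. It is shown to be optimal when interference can be removed completely, and at extreme cache sizes \cite[Corollaries 1 and 2]{XTL}. For networks without user caches, Girgis \emph{et al.} derived a further scheme and converse bounds for uncoded placement \cite{G1,G2}. For three ENs and three users, the bound of \cite{G2} is not met by these schemes between the cache sizes $1/3$ and $2/3$.

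Our construction uses the coded multicast messages of \cite{MAN} and the monomial alignment of \cite{CJ,Mot}. Its two kinds of streams appear separately in \cite{HND} and in \cite{MN,XTL}. What is new is their superposition in one interference space, and the proof that they remain decodable. Our converse combines the cut-set argument of \cite{STS,G1,G2} with the user-ordering argument of \cite{WTP,YMA}.

\textbf{Main contributions:}
All results concern uncoded placement and arbitrary delivery.
\begin{itemize}
\item For networks of any size, we find the exact NDT of a class of symmetric placements (Propositions \ref{p:ach} and \ref{p:lb}).
\item With three users this class contains an optimal placement, and the minimum NDT follows for all cache sizes (Proposition \ref{p:three}).
\item For any number of users, we obtain the minimum NDT on a triangle of cache sizes adjacent to the interference-free region (Proposition \ref{p:tri}).
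\item For three users without caches, we obtain the minimum NDT when fronthaul links carry uncoded contents (Proposition \ref{p:fh}).
\end{itemize}
Section \ref{s:model} gives the model and Section \ref{s:ach} the scheme. Section \ref{s:opt} contains the converse and the characterizations. Section \ref{s:fh} treats fronthaul links, and Section \ref{s:con} concludes.

\textbf{Notation:}
We write $[K]=\{1,\dots,K\}$, and $\binom nk=0$ for $k>n$. The submatrix of $H$ with rows $\cR$ and columns $\cT$ is $H_{\cR,\cT}$. Row $k$ of $H$ is $h_k$, and its restriction to $\cT$ is $h_{k,\cT}$.

\section{System Model and Performance Metric}\label{s:model}
\subsection{System Model}
There are $K_T$ ENs and $K_R\ge2$ users, each with one antenna. In each channel use, user $k$ receives
\begin{equation}
y_k=\sum_{j=1}^{K_T}h_{kj}x_j+z_k ,
\end{equation}
where the noises $z_k\sim\mathcal{CN}(0,1)$ are independent and each EN has average power at most $P$. All nodes know $H=(h_{kj})$. We cover two channel models. In the \emph{static} model, as in \cite{MN}, $H$ is constant and the results hold for almost every $H$. In the \emph{fading} model, the entries of $H$ are $\mathcal{CN}(0,1)$, independently across links and time.

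The library consists of $N\ge K_R$ independent files $W_1,\dots,W_N$ of $L$ uniform bits each. In the \emph{placement phase}, each EN stores at most $\mu_TNL$ bits of the library and each user at most $\mu_RNL$ bits, with $\mu_T,\mu_R\in[0,1]$. The bits are stored without coding, and their positions do not depend on the demands or on the channel. We set
\begin{equation}
m_T=K_T\mu_T,\qquad m_R=K_R\mu_R ,
\end{equation}
and assume $m_T+\mu_R\ge1$, without which delivery is impossible.

In the \emph{delivery phase}, user $k$ requests $W_{d_k}$. Each EN sends a codeword of length $T$, which is an arbitrary function of its cache, the demands and the channel. Each user decodes from its received signal and its cache.

\subsection{Performance Metric: NDT}
Following \cite{STS}, an NDT $\delta$ is achievable if there are policies whose error probability vanishes as $L\to\infty$ for all demands, and for which
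\begin{equation}
\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T\log P}{L}\le\delta .
\end{equation}
The infimum of the achievable values is the minimum NDT $\delta^*(\mu_T,\mu_R)$.

\subsection{Multiplicity Profiles}
A bit has \emph{type} $(t,s)$ if it is stored at exactly $t$ ENs and $s$ users. The \emph{profile} $a=(a_{ts})$ of a placement lists the fraction of the library that has each type. Every placement satisfies
\begin{equation}\label{e:mem}
a_{ts}\ge0,\qquad \sum_{t,s}a_{ts}=1,\qquad \sum_{t,s}t\,a_{ts}\le m_T,\qquad \sum_{t,s}s\,a_{ts}\le m_R .
\end{equation}
A profile is \emph{valid} if it satisfies \eqref{e:mem} and has $a_{0s}=0$ for $s<K_R$.

The \emph{symmetric placement} with profile $a$ splits each file into subfiles $W_{n,\cT,\cS}$, stored at the ENs in $\cT$ and the users in $\cS$. For $|\cT|=t$ and $|\cS|=s$, the subfile has $p_{ts}L$ bits, where
\begin{equation}
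p_{ts}=\frac{a_{ts}}{\binom{K_T}{t}\binom{K_R}{s}} .
\end{equation}
By symmetry, \eqref{e:mem} ensures that this placement fits in the caches.

\section{Achievable NDT for a Given Profile}\label{s:ach}
\subsection{Achievable NDT}
Let $l_{max}=\min\{K_T,K_R-1\}$. For each cluster size $l\in[l_{max}]$, define the interference penalty
\begin{equation}\label{e:eps}
\epsilon_l(a)=\frac1l\sum_{t,s}\binom lt\binom{K_R-l}{s+1}p_{ts},
\end{equation}
and let
\begin{equation}\label{e:delta}
\delta(a)=\sum_{t,s}a_{ts}\Big(1-\frac{s}{K_R}\Big)+\max_{l\in[l_{max}]}\epsilon_l(a).
\end{equation}
The first term is the fraction of its file that a user lacks.

A valid profile is \emph{admissible} if $a_{ts}=0$ whenever $t\ge2$ and $t+s\le K_R-2$. For $K_R\le3$ no such type exists, so every valid profile is admissible.

\begin{proposition}\label{p:ach}
For any $K_T$ and $K_R$, the symmetric placement with an admissible profile $a$ achieves the NDT $\delta(a)$.
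\end{proposition}
\begin{proof}
See Section \ref{s:proof}.
\end{proof}

\subsection{Examples}
Both examples have $K_T=K_R=3$.

\emph{Example 1.} Let $\mu_T=5/9$ and $\mu_R=0$, with $a_{10}=1/3$ and $a_{20}=2/3$. Each file has nine packets: one for each EN and two for each pair of ENs.

Consider first the three packets for user 1 that are held by single ENs. As in the X-channel, they can be aligned into one dimension at user 2 and one dimension at user 3. These two dimensions can absorb more interference. Each pair $\cT$ of ENs sends a packet for user 3, with a beamformer that has gain zero at user 1 and gain one at user 2. At user 2, this packet falls into the dimension that is already lost. At user 3, its gain is
\[
\frac{\det H_{\{1,3\},\cT}}{\det H_{\{1,2\},\cT}} .
\]
As functions of $h_1$, these three gains have different poles, so user 3 can separate them from each other and from the interference. Each pair serves user 2 in the same way.

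We superpose this block with its two cyclic shifts. Each user then sees nine wanted dimensions and two dimensions of interference, and the NDT is $11/9$. The schemes of \cite{MN,XTL} give $4/3$ at this cache size.

\emph{Example 2.} Let $\mu_T=7/15$ and $\mu_R=1/5$, with $a_{11}=3/5$ and $a_{20}=2/5$. Each file has fifteen packets, and a user lacks twelve of them. Each EN sends one XOR that is useful to users 1 and 2, and the three XORs are aligned at user 3. Each pair of ENs adds a packet for user 1 that is nulled at user 2, and a packet for user 2 that is nulled at user 1. Both have gain one at user 3. After superposing the cyclic shifts, each user sees a single dimension of interference, and the NDT is $13/15$. The scheme of \cite{XTL} gives $14/15$.

\subsection{Proof of Proposition \ref{p:ach}}\label{s:proof}
\emph{Messages.} For each nonempty set $\cT$ of ENs and each nonempty group $\cB$ of users, form
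\[
M_{\cT,\cB}=\bigoplus_{k\in\cB}W_{d_k,\cT,\cB\setminus\{k\}} .
\]
This message is known to the ENs in $\cT$, and we assign it the type $(|\cT|,|\cB|-1)$. A user that obtains the messages of all groups to which it belongs can recover its file from its cache.

Cut the messages into packets of $L/F$ bits. Zero padding changes each $p_{ts}$ by at most $1/F$, and we will let $F\to\infty$. We may therefore assume that all $Fp_{ts}$ are integers. Each user wants
\begin{equation}\label{e:want}
F\sum_{t,s}\binom{K_T}{t}\binom{K_R-1}{s}p_{ts}=F\sum_{t,s}a_{ts}\Big(1-\frac s{K_R}\Big)
\end{equation}
packets.

\emph{Blocks.} We arrange the packets in blocks, each of which has a set $\cA\subseteq[K_R]$ of users called its \emph{anchor}. A packet is sent with a beamformer $v$ that is supported on ENs knowing the packet, and whose entries are rational functions of $H$. Its \emph{gain} at user $k$ is $h_kv$. Regard the entries of $H$ as indeterminates, and let $\F_\cA$ be the field generated over $\C$ by the rows outside $\cA$. A block is \emph{aligned} if the following conditions hold for every user $k$.
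\begin{enumerate}
\item[(A1)] Every packet not wanted by $k$ has gain $0$ at $k$ if $k\in\cA$, and has gain in $\{0,1,h_{k1},\dots,h_{kK_T}\}$ if $k\notin\cA$.
\item[(A2)] The gains at $k$ of the packets wanted by $k$, together with the constant $1$ if $k\notin\cA$, are linearly independent over $\F_\cA$.
\end{enumerate}

\begin{lemma}\label{l:align}
Suppose that the packets are partitioned into aligned blocks. Suppose also that, for each user $k$, the number of packets wanted by $k$ plus the number of blocks with $k\notin\cA$ is at most $n$. Then the NDT $n/F$ is achievable in both channel models.
\end{lemma}
\begin{proof}
See Appendix \ref{a:align}.
\end{proof}

A packet of type $(t,s)$ with $t+s\ge K_R$ is given a block of its own, with anchor $[K_R]$. There are $K_R-s-1\le t-1$ users outside its group. We use $K_R-s$ of its ENs and the vector of cofactors that nulls the packet at these users. Its gain at each user in the group is, up to sign, a minor of $H$, which is not identically zero. The block is thus aligned.

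The other blocks have anchors $\emptyset\ne\cA\ne[K_R]$ and offer two kinds of slots. Each slot holds at most one packet.
\begin{itemize}
\item \emph{Base slots.} For each EN $j$, there is a slot for a packet of $M_{\{j\},\cA}$. It is sent by EN $j$ alone, with coefficient one.
\item \emph{Cluster slots.} Let $2\le l\le l_{max}$. Take any set $\cT$ of $l$ ENs, any set $\cR$ of $l$ users that meets $\cA$, and any $m\in\cR\setminus\cA$. There is a slot for a packet of $M_{\cT,[K_R]\setminus\cR}$. It is sent by the ENs in $\cT$ with beamformer $H_{\cR,\cT}^{-1}e_m$, where $e_m\in\C^{\cR}$ is the unit vector of $m$.
\end{itemize}
A base packet is unwanted only at the users $k\notin\cA$, where its gain is $h_{kj}$. A cluster packet is unwanted only at the users in $\cR$. Its gain is $1$ at $m\notin\cA$ and $0$ at the rest of $\cR$. Hence (A1) holds.

At a user $k\notin\cR$, the gain of a cluster packet is
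\begin{equation}
\phi_k(\cT,\cR,m)=h_{k,\cT}H_{\cR,\cT}^{-1}e_m .
\end{equation}
The following lemma is the main step of the proof.

\begin{lemma}\label{l:ind}
Fix $\cA$ and $k$, and let $\mathcal P$ be the ring of polynomials over $\F_\cA$ in the entries of the rows in $\cA$. No nontrivial $\F_\cA$-linear combination of the gains $\phi_k(\cT,\cR,m)$ of the cluster slots with $k\notin\cR$ belongs to $\mathcal P$.
\end{lemma}
\begin{proof}
Write $\Delta_{\cR,\cT}=\det H_{\cR,\cT}$. These minors are pairwise non-associate irreducible polynomials in $\C[H]$. Since $\cR$ meets $\cA$, each of them involves a row in $\cA$. By Gauss's lemma, they remain pairwise non-associate primes in the unique factorization domain $\mathcal P$.

Suppose that $\sum_{\cT,\cR}\psi_{\cT,\cR}\in\mathcal P$, where
\[
\psi_{\cT,\cR}=\sum_{m\in\cR\setminus\cA}c_{\cT,\cR,m}\,\phi_k(\cT,\cR,m),\qquad c_{\cT,\cR,m}\in\F_\cA .
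\]
We have $\Delta_{\cR,\cT}\psi_{\cT,\cR}\in\mathcal P$, and the prime $\Delta_{\cR,\cT}$ occurs in the denominator of no other term. Hence each $\psi_{\cT,\cR}$ lies in $\mathcal P$.

Fix $(\cT,\cR)$, drop it from the notation, and choose $i\in\cR\cap\cA$. By Cramer's rule, $\Delta\,\phi_k(m)$ is the determinant obtained from $H_{\cR,\cT}$ by replacing row $m$ with $h_{k,\cT}$. Since $m\ne i$ and $k\ne i$, both this determinant and $\Delta$ are linear forms in row $i$. Thus $\psi$ is homogeneous of degree zero in row $i$. Being a polynomial in that row, it does not depend on it.

The vectors $h_{k,\cT}$ and $h_{m,\cT}$, $m\in\cR\setminus\{i\}$, form a basis over the field generated by the rows other than $i$. We can therefore replace the variables $h_{i,\cT}$ with the coordinates $(\alpha,\beta)$ defined by
\[
h_{i,\cT}=\alpha\,h_{k,\cT}+\sum_{m\in\cR\setminus\{i\}}\beta_m\,h_{m,\cT} .
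\]
Now $\phi_k(m)$ is the coefficient of $h_{m,\cT}$ in the expansion of $h_{k,\cT}$ in the rows of $H_{\cR,\cT}$. So $\phi_k(m)=-\beta_m/\alpha$, and $\psi=-\sum_mc_m\beta_m/\alpha$. This is independent of $(\alpha,\beta)$ only if all $c_m$ vanish.
\end{proof}

The remaining functions in (A2) are $h_{k1},\dots,h_{kK_T}$ if $k\in\cA$, and $1$ otherwise. They lie in $\mathcal P$ and are linearly independent over $\F_\cA$. By Lemma \ref{l:ind}, the block is aligned, whichever of its slots are filled.

\emph{Filling the slots.} Write $\epsilon_l=\epsilon_l(a)$ and $\epsilon=\max_l\epsilon_l$. For each $s\le K_R-2$ and each group $\cA$ of $s+1$ users, open $Fp_{1s}$ blocks with anchor $\cA$. Their base slots hold exactly the packets of the types $(1,s)$ with $s\le K_R-2$. A given user lies outside the anchor of
\[
F\sum_s\binom{K_R-1}{s+1}p_{1s}=F\epsilon_1
\]
of these blocks. For each user $k$, open also $\lceil F(\epsilon-\epsilon_1)\rceil$ blocks with anchor $[K_R]\setminus\{k\}$, and leave their base slots empty. Every user now lies outside exactly $\lceil F\epsilon\rceil$ anchors.

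By admissibility, the packets still to be placed have the types $(l,K_R-1-l)$ with $2\le l\le l_{max}$. Fix $\cT$ and $\cR$ of size $l$. A block offers $|\cR\setminus\cA|$ slots for the message $M_{\cT,[K_R]\setminus\cR}$, unless $\cA\cap\cR=\emptyset$, in which case it offers none. The sum of $|\cR\setminus\cA|$ over all blocks is $l\lceil F\epsilon\rceil$. Exactly $F\sum_s\binom{K_R-l}{s+1}p_{1s}$ blocks have $\cA\cap\cR=\emptyset$, and each contributes $l$ to this sum. The number of slots is therefore at least
\begin{equation}\label{e:slots}
F\Big(l\epsilon-l\sum_s\binom{K_R-l}{s+1}p_{1s}\Big).
\end{equation}
A nonzero term of \eqref{e:eps} requires $t\le l$ and $s\le K_R-1-l$. For an admissible profile, this gives
\[
l\epsilon_l=l\sum_s\binom{K_R-l}{s+1}p_{1s}+p_{l,K_R-1-l}.
\]
Since $\epsilon\ge\epsilon_l$, the quantity \eqref{e:slots} is at least $Fp_{l,K_R-1-l}$, which is the number of packets of the message.

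All packets thus find a slot. By \eqref{e:want}, Lemma \ref{l:align} applies with $n\le F\delta(a)+1$. Letting $F\to\infty$ completes the proof. \hfill$\blacksquare$

\section{Normalized Delivery Time Analysis}\label{s:opt}
\subsection{Lower Bound on the Minimum NDT}
\begin{proposition}\label{p:lb}
For any $K_T$ and $K_R$, a policy whose placement has limiting profile $a$ can have a finite NDT only if $a$ is valid, and its NDT is at least $\delta(a)$. Consequently,
\begin{equation}\label{e:lp}
\delta^*(\mu_T,\mu_R)\ge\delta_{lb}(\mu_T,\mu_R)=\min_{a\ \mathrm{valid}}\delta(a).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{a:lb}.
\end{proof}
The placement in Proposition \ref{p:lb} need not be symmetric. Together with Proposition \ref{p:ach}, it shows that $\delta^*=\delta_{lb}$ whenever the linear program \eqref{e:lp} has an admissible minimizer.

\subsection{Minimum NDT with Three Users}
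\begin{proposition}\label{p:three}
For $K_R=3$, we have $\delta^*=\delta_{lb}$ for every $K_T$ and all cache sizes. For $K_T=K\ge3$, this equals
\begin{equation}\label{e:three}
\delta^*(\mu_T,\mu_R)=1-\mu_R+\max\{0,f_1,\dots,f_6\},
\end{equation}
where the following functions are evaluated at $(t,s)=(m_T,m_R)$:
\begin{align*}
f_1&=\frac{15-9t-5s}{3K}, & f_2&=\frac{12-6t-5s}{3K}, & f_3&=\frac{6-3t-2s}{3K},\\
f_4&=\frac{2K-3-(K-2)t-(K-1)s}{K(K-1)}, & f_5&=\frac{3-t-2s}{K(K-1)}, & f_6&=\frac{3-t-s}{K(K+2)}.
\end{align*}
\end{proposition}
\begin{proof}
Every valid profile is admissible, so the first claim follows from Propositions \ref{p:ach} and \ref{p:lb}. The program \eqref{e:lp} is solved in Appendix \ref{a:three}.
\end{proof}

\begin{remark}
For the network of \cite{MN}, with $K_T=3$ and $\mu_R=0$, the result reads
\begin{equation}
\delta^*(\mu_T,0)=\max\Big\{\frac73-2\mu_T,\ \frac{3-\mu_T}{2}\Big\},\qquad \frac13\le\mu_T\le1 .
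\end{equation}
The only interior corner is $(5/9,11/9)$. Its average multiplicity $5/3$ is not an integer. Memory sharing between integer multiplicities is strictly suboptimal on the whole interval $1/3<\mu_T<2/3$.
\end{remark}

\subsection{Minimum NDT with Any Number of Users}
Define
\begin{equation}
\Omega=K_T\binom{K_T+K_R-1}{K_R-2},\qquad s^\circ=\frac{K_R(K_R-2)}{K_T+K_R-1},\qquad K_{min}=\min\{K_T,K_R\}.
\end{equation}

\begin{proposition}\label{p:tri}
For any $K_T$, $K_R$ and cache sizes,
\begin{equation}\label{e:tri}
\delta^*(\mu_T,\mu_R)\ge1-\mu_R+\frac{K_R-m_T-m_R}{\Omega}.
\end{equation}
Equality holds when $(m_T,m_R)$ lies in the triangle with vertices
\[
(0,K_R),\qquad (K_{min},K_R-K_{min}),\qquad (K_R-1-s^\circ,\ s^\circ).
\]
\end{proposition}
\begin{proof}
See Appendix \ref{a:tri}.
\end{proof}

\begin{remark}
The NDT $1-\mu_R$ is known to be achievable when $m_T+m_R\ge K_R$ \cite{XTL}. By \eqref{e:tri}, this condition is also necessary under uncoded placement. At the third vertex of the triangle, the optimal profile contains all $l_{max}$ types with $t\ge1$ and $t+s=K_R-1$. Delivering them one after the other as in \cite{XTL} costs a penalty of $l_{max}/\Omega$. Joint delivery costs $1/\Omega$.
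\end{remark}

\section{Cloud-Aided Delivery}\label{s:fh}
We now add the fronthaul links of \cite{ZS} to the static model, with $K_R=3$, $\mu_R=0$ and $K_T=K\ge3$. Once the demands are known, a cloud sends uncoded library bits to each EN at rate $r\log P$, with $r>0$. The positions of these bits do not depend on the file contents. Wireless transmission follows, and the two delays add. Any $\mu_T\in[0,1]$ is now feasible. Unlike \cite{ZS}, we do not restrict the wireless transmission.

Let $\delta_E(m)$ denote \eqref{e:three} at $(m_T,m_R)=(m,0)$, and define the target multiplicity
\begin{equation}
m(r)=\begin{cases}
1, & r\le 3/2,\\
2-1/K, & 3/2<r\le 3(K-1)/(K-2),\\
2, & 3(K-1)/(K-2)<r\le3(K-1),\\
3, & r>3(K-1).
\end{cases}
\end{equation}

\begin{proposition}\label{p:fh}
The minimum NDT of this system is
\begin{equation}\label{e:fh}
\frac{3(m-m_T)}{Kr}+\delta_E(m),\qquad\text{with } m=\max\{m_T,m(r)\}.
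\end{equation}
\end{proposition}
\begin{proof}
Take any $m\in[\max\{1,m_T\},K]$ and an optimal symmetric placement of average multiplicity $m$. Each EN caches a fraction $m_T/m$ of each subfile assigned to it. It then receives the missing $3(m-m_T)L/K$ bits of the requested files from the cloud. This achieves \eqref{e:fh} for the given $m$.

Conversely, by averaging, there are three distinct files whose cached bits have average multiplicity at most $m_T$. Let the users request them, and let $m'$ be their average multiplicity after fronthaul transmission. Some EN receives at least $3(m'-m_T)L/K$ bits. Since the users have no caches, the averaging in Appendix \ref{a:lb} can be done over the user orderings and the sets $\cL$ alone, with the demands fixed. Hence $m'\ge1$ in the limit, and the wireless NDT is at least $\delta_E(m')$. As $\delta_E$ is nonincreasing, the total is at least \eqref{e:fh} evaluated at $\max\{m',m_T\}$.

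It remains to minimize over $m$. The function $\delta_E$ is convex and piecewise linear, with breakpoints $2-1/K$, $2$ and $3$. Its successive slopes are
\[
-\frac2K,\qquad -\frac{K-2}{K(K-1)},\qquad -\frac1{K(K-1)},\qquad 0 .
\]
Comparing them with $-3/(Kr)$ gives the stated choice of $m$.
\end{proof}

\section{Conclusions}\label{s:con}
We have determined the storage--latency tradeoff of three-user interference networks under uncoded placement, with any number of ENs and with caches at both ends. The optimal scheme lets ZF clusters of different sizes reuse the dimensions that alignment already gives up. For larger networks, it settles the admissible profiles and a two-dimensional region of cache sizes.

Two questions are not answered here. First, our converse does not apply to coded placement. Second, with four or more users there are types with $t\ge2$ and $t+s\le K_R-2$, for which we do not know whether \eqref{e:lp} is tight. The smallest case is the type $(2,0)$ with four users.

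\appendices
\section{Proof of Lemma \ref{l:align}}\label{a:align}
Let $q=K_TK_R$. For each block $b$, form a list $\xi_b$ of $q$ variables. It consists of the entries of $H$ in the rows outside the anchor, completed with new auxiliary variables. Introduce one more auxiliary variable $w_b$ for each block.

Fix an integer $D$. Each packet is encoded into a sequence of polynomials in $q$ variables, of degree less than $D$ in each variable. If $u$ denotes the current polynomial of a packet and $v$ its beamformer, the ENs transmit
\[
x=\gamma\sum_bw_b\sum_{\text{packets in }b}v\,u(\xi_b),
\]
where $\gamma$ enforces the power constraint. Each EN needs only packets that it knows.

By (A1), the unwanted packets of block $b$ vanish at user $k$ if $k$ is in the anchor. Otherwise they add up to $\gamma w_b$ times a polynomial in $\xi_b$ of degree at most $D$ in each variable. The noiseless output of user $k$ is thus $\gamma$ times a linear combination of at most
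\[
M=n(D+1)^q
\]
functions of the form $w_b\,g\,\xi_b^{\nu}$. Here $\xi_b^\nu$ is a monomial, and $g$ is either the gain of a wanted packet or, for the interference, the constant $1$.

These functions are linearly independent over $\C$. Indeed, the variables $w_b$ separate the blocks, (A2) separates the values of $g$ within a block, and distinct monomials are independent. The coefficients of the wanted polynomials are among the coefficients of this combination. We show that each of them can carry $(1-o(1))\log P/M$ bits per channel use, up to a factor that tends to one. A packet has $D^q$ coefficients, so the NDT approaches $M/(FD^q)$, which tends to $n/F$ as $D\to\infty$.

\emph{Static channel.} We use the following consequence of \cite[Theorem 1.1]{Kl}, which is also the tool used in \cite{MN}. Let $g_1,\dots,g_{M'}$, with $M'\le M$, be holomorphic and linearly independent on a connected open subset of a complex vector space. Then, at almost every point and for every $\eta>0$, there is $c>0$ such that
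\[
\Big|\sum_i\lambda_ig_i\Big|\ge c\,\|\lambda\|_\infty^{-(M-2)/2-\eta}\qquad\text{for all }\lambda\in\mathbb Z^{M'}\setminus\{0\}.
\]
Apply this to the functions above on the complement of their poles, with $\eta=1/4$. By Fubini's theorem, for almost every $H$ the auxiliary variables can be fixed so that the bound holds at all users.

Let the coefficients of the polynomials be integers in $[-Q,Q]$, with $Q=\lfloor P^{1/(M+1)}\rfloor$, and take $\gamma$ of order $\sqrt P/Q$. The received coefficients are integers of size $O(Q)$. Distinct coefficient vectors give noiseless outputs whose distance is at least of order
\[
\sqrt P\,Q^{-M/2-1/4}\ge P^{1/(4M+4)} .
\]
In each channel use, every user therefore recovers all its coefficients with an error probability that tends to zero as $P\to\infty$, uniformly in the inputs. An outer code for each packet makes the overall error probability vanish, at rate $(1-o(1))\log P/(M+1)$ per coefficient. The factor $M/(M+1)$ tends to one with $D$.

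\emph{Fading channel.} Draw the auxiliary variables as independent Gaussians in each channel use, known to all nodes. Take the coefficients from Gaussian codebooks, and keep each polynomial fixed for $M$ channel uses. User $k$ observes its coefficients through a matrix whose rows are the values of linearly independent rational functions at $M$ independent points. This matrix has full column rank almost surely.

Fix a constant $c$. The ENs stay silent in a channel use if one of the factors $w_bv\,\xi_b^\nu$ has norm above $c$. A user discards a group of $M$ uses if it contains a silent use, or if the pseudoinverse of the matrix has norm above $c$. The probability $\eta$ of a discard tends to zero as $c\to\infty$. In the other groups, the user inverts the matrix and sees each wanted coefficient at an SNR of order $P$. This gives $(1-\eta)\log P-O(1)$ bits per coefficient in $M$ uses. \hfill$\blacksquare$

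\section{Proof of Proposition \ref{p:lb}}\label{a:lb}
Fix distinct demands, an ordering of the users, and a set $\cL$ of $l$ ENs, with $0\le l\le l_{max}$. Label the users $1,\dots,K_R$ in this order. Let $W$ be the library, $Z_k$ the cache of user $k$, and $Y_k$ its received sequence. All quantities are conditioned on the channel. Terms $O(T)$ have constants that do not depend on $P$, and terms $o(L)$ come from Fano's inequality.

For $k\le l$, let $D_k$ be the set of bits of $W_{d_k}$ that user $k$ does not store. For $k>l$, let $E_k$ be the set of bits of $W_{d_k}$ that are stored at no EN outside $\cL$ and at none of the users $1,\dots,k$. Let $E$ collect all the $E_k$, and let $G$ collect all other bits of the library. Then $G$ determines the signals of the ENs outside $\cL$. It also determines $(Z_k,W_{d_k})$ for every $k\le l$.

The power constraint gives $I(W;Y_k|Z_k)\le T\log P+O(T)$. For $k\le l$, Fano's inequality gives $I(W_{d_k};Y_k|Z_k)\ge|D_k|-o(L)$. Since the noises are independent,
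\begin{align}
I(E;Y_1,\dots,Y_l|G)&\le\sum_{k\le l}I(W;Y_k|G)\le\sum_{k\le l}I(W;Y_k|Z_k,W_{d_k})\notag\\
&\le lT\log P-\sum_{k\le l}|D_k|+O(T)+o(L).\label{e:c1}
\end{align}

For $k>l$, let $c_k=h_{k,\cL}H_{[l],\cL}^{-1}$. In each channel use, $y_k-\sum_{i\le l}c_{ki}y_i$ is a function of $G$ plus Gaussian noise of variance $1+\|c_k\|^2$. Hence
\begin{equation}\label{e:c2}
I(E;Y_{l+1},\dots,Y_{K_R}|G,Y_1,\dots,Y_l)\le T\sum_{k>l}\mathbb E\log(1+\|c_k\|^2)=O(T).
\end{equation}
The expectation is finite in the fading model, because the logarithm of the modulus of a nonzero polynomial in Gaussian variables is integrable.

User $k>l$ stores no bit of $E_k,\dots,E_{K_R}$. Its cache is therefore determined by $G$ and $E_{l+1},\dots,E_{k-1}$, and together with $Y_k$ it yields $E_k$. Decoding in order gives $H(E|G,Y_1,\dots,Y_{K_R})=o(L)$. Since $E$ is independent of $G$, \eqref{e:c1} and \eqref{e:c2} imply
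\begin{equation}\label{e:c3}
lT\log P+O(T)+o(L)\ge\sum_{k\le l}|D_k|+\sum_{k>l}|E_k| .
\end{equation}

We now average \eqref{e:c3} over independent uniform choices of the distinct demands, the ordering and $\cL$. Each $d_k$ is uniform on $[N]$. A bit of type $(t,s)$ in $W_{d_k}$ belongs to $D_k$ with probability $1-s/K_R$ if $k\le l$. If $k>l$, it belongs to $E_k$ with probability
\[
\frac{\binom lt}{\binom{K_T}t}\cdot\frac{\binom{K_R-k}{s}}{\binom{K_R}{s}} .
\]
Moreover, $\sum_{k>l}\binom{K_R-k}{s}=\binom{K_R-l}{s+1}$. Divide by $L$, and let $L\to\infty$ and then $P\to\infty$ along subsequences on which the profile converges. An achievable NDT $\delta$ satisfies
\[
l\,\delta\ge l\sum_{t,s}a_{ts}\Big(1-\frac s{K_R}\Big)+\sum_{t,s}\binom lt\binom{K_R-l}{s+1}p_{ts}.
\]
For $l=0$, this forces $a_{0s}=0$ for $s<K_R$. The cases $l\ge1$ give $\delta\ge\delta(a)$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{p:three}}\label{a:three}
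For $K_R=3$, definition \eqref{e:eps} becomes
\[
\epsilon_1=\frac{2a_{10}}K+\frac{a_{11}}{3K},\qquad \epsilon_2=\frac{a_{10}}K+\frac{a_{20}}{K(K-1)} .
\]

\emph{Lower bound.} For $\theta\in[0,1]$, the coefficients of $a_{10}$, $a_{11}$ and $a_{20}$ in $\theta\epsilon_1+(1-\theta)\epsilon_2$ are
\[
\frac{1+\theta}K,\qquad\frac\theta{3K},\qquad\frac{1-\theta}{K(K-1)} .
\]
Choose $\theta=1$ for $f_1,f_2,f_3$, choose $\theta=0$ for $f_4,f_5$, and choose $\theta=3/(K+2)$ for $f_6$. In each case, substitution shows that $f_i(1,0)$, $f_i(1,1)$ and $f_i(2,0)$ are at most these three coefficients.

Every other type in a valid profile has $t+s\ge3$. For these types $f_i\le0$, because $f_i$ is affine, decreasing in both arguments, and nonpositive at $(0,3)$ and $(3,0)$. Using \eqref{e:mem}, we obtain
\[
\max\{\epsilon_1,\epsilon_2\}\ge\sum_{t,s}a_{ts}f_i(t,s)\ge f_i(m_T,m_R).
\]
The first term of \eqref{e:delta} is at least $1-\mu_R$. So $\delta_{lb}$ is at least the right-hand side of \eqref{e:three}.

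\emph{Upper bound.} Let $x=3/(K+2)$, and consider the following profiles.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c}
Point & Nonzero entries & $(m_T,m_R)$ & $\max\{\epsilon_1,\epsilon_2\}$\\\hline
$V_0$ & $a_{03}=1$ & $(0,3)$ & $0$\\
$V_1$ & $a_{10}=1$ & $(1,0)$ & $2/K$\\
$V_2$ & $a_{10}=1/K,\ a_{20}=1-1/K$ & $(2-1/K,0)$ & $2/K^2$\\
$V_3$ & $a_{20}=1$ & $(2,0)$ & $1/(K(K-1))$\\
$V_4$ & $a_{30}=1$ & $(3,0)$ & $0$\\
$V_5$ & $a_{11}=1$ & $(1,1)$ & $1/(3K)$\\
$V_6$ & $a_{11}=x,\ a_{20}=1-x$ & $(2-x,x)$ & $1/(K(K+2))$
\end{tabular}
\end{center}
The feasible pairs with $m_T+m_R\le3$ form the triangle $V_0V_1V_4$. It is covered by the six convex polygons
\[
V_0V_1V_5,\qquad V_1V_2V_6V_5,\qquad V_0V_5V_6,\qquad V_2V_3V_6,\qquad V_3V_4V_6,\qquad V_0V_6V_4 .
\]
At each vertex of the $i$th polygon, $f_i$ equals the last column of the table. Since $\delta(a)$ is convex in $a$, mixing the vertex profiles gives an NDT of at most $1-\mu_R+f_i$ throughout that polygon. If $m_T+m_R\ge3$, a mixture of $V_0$ and $V_4$ gives $1-\mu_R$. \hfill$\blacksquare$

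\section{Proof of Proposition \ref{p:tri}}\label{a:tri}
For $l\in[l_{max}]$, define
\[
\lambda_l=\frac l\Omega\binom{K_T}l\binom{K_R}{l+1}=\frac{K_T}{\Omega}\binom{K_T-1}{l-1}\binom{K_R}{K_R-1-l}.
\]
By Vandermonde's identity, $\sum_l\lambda_l=1$. Under these weights, $K_R-1-l$ is hypergeometric with mean $s^\circ$.

\emph{Lower bound.} We have $\max_l\epsilon_l\ge\sum_l\lambda_l\epsilon_l$. Consider a type in a valid profile, and let $e=K_R-t-s$. If $e\ge1$, then $1\le t\le l_{max}$. The term $l=t$ alone gives $a_{ts}$ the coefficient
\[
\frac1\Omega\cdot\frac{\binom{K_R}{t+1}\binom{K_R-t}{s+1}}{\binom{K_R}s}
=\frac1\Omega\cdot\frac{s+e}{s+1}\binom{t+e}{e-1}\ge\frac e\Omega .
\]
If $e\le0$, the coefficient is nonnegative, and so it is again at least $e/\Omega$. Summing over the types and using \eqref{e:mem} gives $\max_l\epsilon_l\ge(K_R-m_T-m_R)/\Omega$. Proposition \ref{p:lb} now yields \eqref{e:tri}.

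\emph{Upper bound.} The profile with $a_{l,K_R-1-l}=\lambda_l$ for $l\in[l_{max}]$ is admissible. Its average multiplicities are $(K_R-1-s^\circ,s^\circ)$. It has $p_{l,K_R-1-l}=l/\Omega$, and hence $\epsilon_l=1/\Omega$ for every $l$. The profiles concentrated on $(0,K_R)$ and on $(K_{min},K_R-K_{min})$ are admissible and have $\epsilon_l=0$. All three attain \eqref{e:tri}. Their mixtures are admissible, so Proposition \ref{p:ach} and the convexity of $\delta(a)$ give equality on the whole triangle. \hfill$\blacksquare$

\end{document}
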